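\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The stable range for the topology of rigid isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_{G,d}$ be the space of nondegenerate realizations in $\R^d$ of a graph $G$ on $n$ vertices. Belotti, Lerario and Newman proved that, for $d\geq\binom n2+2$, the mod $2$ Betti numbers of $W_{G,d}$ depend on $d$ only through shifts of degree. They conjectured that this holds whenever $W_{G,d}$ is nonempty.

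We prove that it holds for all $d\geq n-2$, and that this range is optimal for every $n\geq12$. In this range we split the integral homology of $W_{G,d}$ into the cohomologies of the strata of an explicit polytope, which gives a formula for the Floer number of $G$. The conjecture is false: it fails for long cycles in the plane, and for $K_{n-6,6}$ in every dimension from $O(\log n)$ to $n-3$.

We also determine, for all $n\geq3$ and $k\geq0$, the dimensions in which every $W_{G,d}$ is $k$--connected. For $n\geq7$ they are exactly the dimensions $d\geq n+k-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a labeled graph with vertices $1,\dots,n$. A nondegenerate realization of $G$ in $\R^d$ is a point of the open set
\[
W_{G,d}=\left\{(p_1,\dots,p_n)\in\R^{d\times n}\ \middle|\
\begin{array}{l}\|p_i-p_j\|<1\text{ if $ij$ is an edge,}\\
\|p_i-p_j\|>1\text{ if $ij$ is a nonedge}\end{array}\right\}.
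\]
The graph is \emph{realizable} in $\R^d$ if this set is nonempty, which by a theorem of Maehara \cite{Mae84} is always the case for $d\geq n$. The components of $W_{G,d}$ are called \emph{chambers}, or \emph{rigid isotopy classes}. Belotti, Lerario and Newman \cite{BLN} discovered that their topology follows a fixed pattern once $d$ is large. In this paper we find out how large $d$ has to be.

We assume $n\geq3$ throughout. Poincar\'e polynomials $P_X(t)$ and total Betti numbers $b(X)=P_X(1)$ are taken with $\Z_2$ coefficients. Statements from \cite{BLN} are quoted from the arXiv version.

\subsection{Connectivity of the chambers}
It is proved in \cite{BLN} that $W_{G,d}$ is $k$--connected for $d\geq n+k+1$. The same paper asks for which $n$ and $d$ isomorphism and rigid isotopy coincide, that is, when every nonempty $W_{G,d}$ is connected. Our first result gives the exact bound and answers this question. Set
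\[
\delta(n)=\begin{cases}n-1&\text{if }3\leq n\leq6,\\ n-2&\text{if }n\geq7.\end{cases}
\]

\begin{theorem}\label{thm:conn}
Let $k\geq0$ and $d\geq1$. The space $W_{G,d}$ is $k$--connected for every graph $G$ on $n$ vertices if and only if $d\geq\delta(n)+k$. Isomorphism and rigid isotopy coincide for graphs on $n$ vertices in $\R^d$ if and only if $d\geq\delta(n)$.
\end{theorem}

The proof applies Morse theory to a logarithmic barrier function. The estimate on its Hessian is the one familiar from the Burer--Monteiro method in semidefinite programming, see \cite{BVB16}.

\subsection{Floer homology of a graph}
The main theorem of \cite{BLN} provides polynomials $Q_{G,1},\dots,Q_{G,n-1}$, independent of $d$, such that
\begin{equation}\label{eq:floer}
P_{W_{G,d}}(t)=1+\sum_{\ell=1}^{n-1}t^{\ell d-\binom n2-1}Q_{G,\ell}(t)
\end{equation}
for $d\geq\binom n2+2$. The stable value $\beta(G)$ of $b(W_{G,d})$ is the \emph{Floer number} of $G$. The authors conjectured that \eqref{eq:floer} holds as soon as $G$ is realizable in $\R^d$. As a first step they proposed to show that their spectral sequence degenerates for $d\geq n$.

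Two graphs are understood for all $d\geq1$. For the complete graph, $W_{G,d}$ is convex. For the graph without edges, it has the homotopy type of the configuration space of $n$ points in $\R^d$, which is $(d-2)$--connected and has Poincar\'e polynomial $\prod_{j=1}^{n-1}(1+jt^{d-1})$, see \cite{BLN}. We call all other graphs \emph{nontrivial}.

\begin{definition}
Let $L_{ij}=(e_i-e_j)(e_i-e_j)^T\in\R^{n\times n}$. The \emph{stress polytope} of a nontrivial graph $G$ is
\[
\Omega(G)=\operatorname{conv}\{L_f-L_e\mid f\text{ is a nonedge and $e$ is an edge of }G\}.
\]
We write $\Omega_\ell(G)$ for the set of matrices in $\Omega(G)$ with exactly $\ell$ positive eigenvalues. Their positive eigenspaces form a vector bundle over $\Omega_\ell(G)$, whose orientation local system we denote by $\cO_\ell$.
\end{definition}

The following is our main result. Here $H_c^*$ is cohomology with compact supports.

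\begin{theorem}\label{thm:main}
Let $G$ be a nontrivial graph on $n$ vertices and let $d\geq n-2$. Then $W_{G,d}$ is nonempty and, with coefficients in $\Z$ or in any field,
\begin{equation}\label{eq:main}
\widetilde H_i(W_{G,d})\cong\bigoplus_{\ell=1}^{n-2}H_c^{\ell d-1-i}\big(\Omega_\ell(G);\cO_\ell^{\otimes d}\big).
\end{equation}
In particular \eqref{eq:floer} holds for all $d\geq n-2$, with
\[
Q_{G,\ell}(t)=\sum_j\dim H_c^j(\Omega_\ell(G);\Z_2)\,t^{\binom n2-j},\qquad
\beta(G)=1+\sum_{\ell=1}^{n-2}\dim H_c^*(\Omega_\ell(G);\Z_2).
\]
If neither $G$ nor its complement is complete bipartite, all of this holds for $d=n-3$ as well.
\end{theorem}

Thus the integral homology also stabilizes: up to the shifts, it depends only on the parity of $d$.

\begin{example}[The path on three vertices]
If the edges of $G$ are $12$ and $23$, then $\Omega(G)$ is the segment from $L_{13}-L_{12}$ to $L_{13}-L_{23}$. Its elements are nonzero, have trace zero and have rank at most two, so $\Omega(G)=\Omega_1(G)$. Formula \eqref{eq:main} says that $W_{G,d}$ has the homology of $S^{d-1}$ for every $d\geq1$.
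\end{example}

As in \cite{BLN}, the starting point is Agrachev's method of stratifying a family of quadratic forms by the inertia index \cite{Agr90,AL12}. In \cite{BLN} the higher differentials of the resulting spectral sequence vanish for lack of room, which is the source of the bound $\binom n2+2$. We replace the spectral sequence by an explicit splitting map. Its models are Miller's splitting of Stiefel manifolds \cite{Mil85} and the use of generic points by Ziegler and \v Zivaljevi\'c to split subspace arrangements \cite{ZZ93}.

\subsection{The case $d<n-2$}
Below this range \eqref{eq:floer} can fail even for realizable graphs.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $G=K_{n_1,n_2}$ with $n_1,n_2\geq6$ and $n=n_1+n_2$. Then $b(W_{G,d})<\beta(G)$ for all $d\leq n-3$. Yet $G$ is realizable in $\R^{n-4}$, and for $n_2=6$ it is realizable in dimension $O(\log n)$.
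\item For all sufficiently large $n$, the cycle $C_n$ satisfies $0<b(W_{C_n,2})<\beta(C_n)$.
\end{enumerate}
\end{theorem}

Each part disproves the conjecture of \cite{BLN}, and the first shows that the range $d\geq n-2$ is optimal for every $n\geq12$. We do not decide whether it is optimal for $7\leq n\leq11$, nor whether the conjecture holds in the special case $d=1$.

\section{Preliminaries}

\subsection{Topological tools}\label{sec:tools}
We collect the standard results that we use.

\smallskip\noindent\emph{Alexander duality.} For a closed semialgebraic set $Z\subseteq\R^N$ and every $i\in\Z$ we have $\widetilde H_i(\R^N\setminus Z)\cong H_c^{N-1-i}(Z)$. The empty set has reduced homology in degree $-1$.

\smallskip\noindent\emph{Fiberwise comparison.} Let $g:S\to T$ and $p:T\to B$ be continuous maps of locally compact Hausdorff spaces, with $g$ proper. If $g$ induces an isomorphism $H_c^*(p^{-1}(x))\to H_c^*(g^{-1}p^{-1}(x))$ for every $x\in B$, then it induces an isomorphism $H_c^*(T)\to H_c^*(S)$. This is proper base change \cite[\S\S2.5--2.6]{KS90}. For $p=\mathrm{id}$ it shows that a proper map with nonempty convex fibers induces an isomorphism on $H_c^*$.

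\smallskip\noindent\emph{Semialgebraic triviality.} If $\phi$ is a continuous semialgebraic function on a semialgebraic set, the inclusion $\{\phi>\epsilon\}\subseteq\{\phi>0\}$ is a homotopy equivalence for all small $\epsilon>0$. This follows from \cite[Theorem 9.3.2]{BCR98}.

\smallskip\noindent\emph{Smith's inequality.} If an open semialgebraic set $U$ is invariant under a linear involution $\tau$, then $b(U^\tau)\leq b(U)$ \cite[Chapter III]{Bre72}. Reflecting the last coordinate of $\R^{d+1}$, we obtain
\begin{equation}\label{eq:mono}
b(W_{G,d})\leq b(W_{G,d+1})\leq\dots\leq\beta(G).
\end{equation}

\smallskip\noindent\emph{Stiefel manifolds.} For $1\leq r\leq d$ let $\St_r(\R^d)$ be the space of linear isometric embeddings $\R^r\to\R^d$. It is $(d-r-1)$--connected, its reduced mod $2$ homology in degree $d-r$ is nonzero, and $b(\St_r(\R^d))=2^r$ \cite[\S3.D and Example 4.53]{Hat02}.

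\smallskip\noindent\emph{Manifolds of minima.} Let $F$ be a smooth function with compact sublevel sets on a manifold $M$, and suppose that its set of global minima $M^0$ is a manifold. If at every other critical point the Hessian has at least $\lambda$ negative eigenvalues, then $\pi_i(M,M^0)=0$ for $0\leq i<\lambda$. This is \cite[Lemma 22.5]{Mil63}; the critical points may be degenerate.

\subsection{Geometric graphs and quadratic inequalities}
From now on $G$ is nontrivial. Let $V=\one^\perp\subset\R^n$, where $\one=(1,\dots,1)$, and let $m=\dim V=n-1$. We identify the space $\Sym(V)$ of symmetric operators on $V$ with the symmetric $n\times n$ matrices that kill $\one$. The matrices $L_{ij}$ with $i<j$ form a basis of it. Each has trace $2$, so every element of $\Omega(G)$ is nonzero and has trace zero. Hence
\begin{equation}\label{eq:range}
\Omega_\ell(G)=\emptyset\quad\text{unless }1\leq\ell\leq n-2.
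\end{equation}

We identify $M_d=\Hom(V,\R^d)$ with the configurations $X=(p_1,\dots,p_n)$ satisfying $\sum p_i=0$, and give it the Frobenius norm. For $\omega\in\Sym(V)$ put $\omega[X]=\tr(X\omega X^T)$, so that $L_{ij}[X]=\|p_i-p_j\|^2$. For a polytope $\Omega\subset\Sym(V)$ put
\[
R_d(\Omega)=\{X\in M_d\mid\omega[X]>0\text{ for all }\omega\in\Omega\}.
\]
We abbreviate $R_d=R_d(\Omega(G))$. This is the set of centered configurations in which every edge is shorter than every nonedge.

\begin{lemma}\label{lem:hom}
The spaces $W_{G,d}$ and $R_d$ are homotopy equivalent.
\end{lemma}
\begin{proof}
Translations identify $W_{G,d}$ with $\R^d\times(W_{G,d}\cap M_d)$. For $X\in R_d$ let $\rho(X)>0$ be the average of the lengths of the longest edge and the shortest nonedge. Then $X/\rho(X)\in W_{G,d}$. The set of $s>0$ with $sX\in W_{G,d}$ is an interval, so interpolating the scale shows that $X\mapsto X/\rho(X)$ is a homotopy inverse to the inclusion $W_{G,d}\cap M_d\subseteq R_d$.
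\end{proof}

\begin{example}[Orthogonal realizations]\label{ex:cross}
Following \cite{Mae91}, we realize $K_{n_1,n_2}$ by placing its parts in orthogonal subspaces. Let $1\leq h\leq n_1/2$. Send the first part to the $n_1$ points
\[
\pm\tfrac{e_1}{\sqrt2},\dots,\pm\tfrac{e_h}{\sqrt2},\ \tfrac{e_{h+1}}{\sqrt2},\dots,\tfrac{e_{n_1-h}}{\sqrt2}\in\R^{n_1-h}.
\]
Send the second part to a regular simplex of side $1$, centered at the origin of an orthogonal copy of $\R^{n_2-1}$. Nonedges have length at least $1$ and edges have squared length $1-\frac1{2n_2}$. After centering we obtain a point of $R_{n-1-h}$.
\end{example}

Put $d(G)=n-2$ if $G$ or its complement is complete bipartite, and $d(G)=n-3$ otherwise.

\begin{lemma}\label{lem:theta}
There are a positive definite $\theta\in\Sym(V)$ and a subspace $K\subseteq V$ of codimension $d(G)$ such that $\omega-t\theta$ is injective on $K$ for all $\omega\in\Omega(G)$ and $t>0$.
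\end{lemma}
\begin{proof}
The entry $\omega_{ij}$ of $\omega\in\Omega(G)$ is nonnegative if $ij$ is an edge and nonpositive if $ij$ is a nonedge. If $\theta=\sum_{i<j}a_{ij}L_{ij}$, the corresponding entry of $\omega-t\theta$ is $\omega_{ij}+ta_{ij}$. Let $\bar e_i$ be the orthogonal projection of $e_i$ to $V$. Then $(\omega-t\theta)\bar e_i$ is the $i$--th column of $\omega-t\theta$.

Suppose $d(G)=n-2$. Label the vertices so that $12$ is an edge, and take all $a_{ij}=1$. The first column of $\omega-t\theta$ has a positive entry, so $K=\R\bar e_1$ works.

Suppose $d(G)=n-3$. Call a triple of vertices even or odd according to the number of edges it spans. If all triples were even, $G$ would be complete bipartite, one part being the set of neighbors of the vertex $1$. If all were odd, the same would hold for the complement. So both parities occur. Any two triples are joined by a chain in which consecutive triples share two vertices. After relabeling, then, $123$ and $124$ have different parities, which means that an odd number of the pairs $13,23,14,24$ are edges.

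Take $a_{ij}=-\eta$ for the nonedges among these four pairs, and $a_{ij}=1$ for all other pairs. The pairs with $a_{ij}=1$ form a connected graph on all $n$ vertices, so $\theta$ is positive definite on $V$ for small $\eta>0$. The submatrix of $\omega-t\theta$ in rows $3,4$ and columns $1,2$ has four nonzero entries, an odd number of which are positive. Its determinant is therefore nonzero, and $K=\operatorname{span}(\bar e_1,\bar e_2)$ works.
\end{proof}

\subsection{A barrier function}
Fix $\theta$ as in Lemma \ref{lem:theta}, and let $\alpha$ run over the matrices $L_f-L_e$ that define $\Omega(G)$. We have $R_d=\{X\mid X^TX\in\cG\}$, where $\cG$ is the convex set
\[
\cG=\{Q\in\Sym(V)\mid Q\succeq0,\ \tr(\alpha Q)>0\text{ for all }\alpha\}.
\]
This set contains a positive definite element. Indeed, choose $B\in\Sym(V)$ with $\tr(L_fB)=1$ for nonedges and $\tr(L_eB)=0$ for edges, and take $\mathrm{id}_V+\epsilon B$ with $\epsilon>0$ small. Define
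\[
\psi(Q)=\tr(\theta Q)-\sum_\alpha\log\tr(\alpha Q),\qquad F(X)=\psi(X^TX).
\]
The function $\psi$ is convex. Its gradient is
\begin{equation}\label{eq:grad}
S(Q)=\theta-\sum_\alpha\frac{\alpha}{\tr(\alpha Q)}=\theta-s\omega
\end{equation}
for some $s>0$ and $\omega\in\Omega(G)$, and the gradient of $F$ on $R_d$ is $2XS(X^TX)$.

\begin{lemma}\label{lem:min}
The function $\psi$ has compact sublevel sets in $\cG$ and a unique minimizer $Q_0$. The rank of $Q_0$ is at most $d(G)$. In particular $G$ is realizable in $\R^d$ for all $d\geq d(G)$.
\end{lemma}
\begin{proof}
On $\cG$ each $\tr(\alpha Q)$ is at most a constant times $\tr(\theta Q)$. So on a sublevel set $\tr(\theta Q)$ is bounded, and then each $\tr(\alpha Q)$ is bounded away from zero. This gives compactness.

By strict convexity of $-\log$, two minimizers have the same values of all $\tr(\alpha Q)$, and hence of $\tr(\theta Q)$. The matrices $\alpha$ span the trace zero hyperplane and $\tr\theta>0$, so the two minimizers are equal.

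The point $Q_0^{1/2}$ minimizes $F$ on the open set $R_m$, so $Q_0S(Q_0)=0$. Thus the image of $Q_0$ lies in $\ker S(Q_0)$, which meets $K$ only in zero by \eqref{eq:grad} and Lemma \ref{lem:theta}. This bounds the rank. Finally, for $d\geq d(G)$ we can write $Q_0=X^TX$ with $X\in M_d$.
\end{proof}

Realizability in $\R^{n-2}$ is known, even for arbitrary strict orderings of the distances; see the account in \cite{MMRR26}.

\section{Homology of the chambers and the Floer number}

\subsection{A splitting for systems of quadratic inequalities}
For any polytope $\Omega\subset\Sym(V)$ we define $\Omega_\ell$ and $\cO_\ell$ as for $\Omega(G)$. The number of positive eigenvalues is lower semicontinuous, so $\Omega_\ell$ is a locally closed semialgebraic set. Coefficients are in $\Z$ or in a field.

\begin{proposition}\label{prop:split}
Let $\Omega\subset\Sym(V)$ be a polytope. Suppose that some linear map $A:V\to\R^d$ is injective on $\ker\omega$ for every $\omega\in\Omega$. Then, for every $i\in\Z$,
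\[
\widetilde H_i(R_d(\Omega))\cong\bigoplus_{\ell=0}^mH_c^{\ell d-1-i}\big(\Omega_\ell;\cO_\ell^{\otimes d}\big).
\]
\end{proposition}

The hypothesis always holds for $d\geq m$, since $A$ can then be injective.

\begin{proof}
Let $Z=M_d\setminus R_d(\Omega)$, and for $c=0,1$ let
\[
T_c=\{(\omega,X)\in\Omega\times M_d\mid\omega[X]\leq c\}.
\]
The projection $T_0\to Z$ is proper with nonempty convex fibers, so $H_c^*(Z)\cong H_c^*(T_0)$.

\smallskip\emph{Step 1: the fibers over $\Omega$.} Let $\pi_\omega$ be the orthogonal projection of $V$ onto the sum of the positive eigenspaces of $\omega$. The decomposition
\[
M_d=M_\omega^+\oplus N_\omega,\qquad M_\omega^+=\{X\mid X\pi_\omega=X\},\quad N_\omega=\{X\mid X\pi_\omega=0\},
\]
is orthogonal both for the scalar product and for the quadratic form $\omega[\,\cdot\,]$. This form is positive definite on $M_\omega^+$ and nonpositive on $N_\omega$. Consequently the projection of the fiber $T_c(\omega)=\{X\mid\omega[X]\leq c\}$ to $N_\omega$ is proper with nonempty convex fibers, and induces an isomorphism on $H_c^*$.

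This has two consequences. First, the inclusion $T_0(\omega)\subseteq T_1(\omega)$ commutes with these projections, so fiberwise comparison gives $H_c^*(T_0)\cong H_c^*(T_1)$. Second, if $B\in M_\omega^+$ and $\omega[B]\leq1$, then the map
\begin{equation}\label{eq:section}
N_\omega\to T_1(\omega),\qquad X\mapsto X+B,
\end{equation}
is a section of the projection, and so induces an isomorphism on $H_c^*$.

\smallskip\emph{Step 2: the splitting map.} Rescale $A$ so that $\|A\|\leq1$. Let $\chi(\lambda)=\lambda^{-1/2}$ for $\lambda>0$ and $\chi(\lambda)=0$ for $\lambda\leq0$, and put
\[
B(\omega)=A\,\chi(\omega)\in M_\omega^+.
\]
Then $\omega[B(\omega)]=\tr(A\pi_\omega A^T)\leq1$. Locally on $\Omega_\ell$ the positive eigenvalues are bounded away from zero, so $\pi_\omega$ and $B(\omega)$ are continuous on $\Omega_\ell$. The spaces $N_\omega$ thus form a vector bundle $N^\ell\to\Omega_\ell$ of rank $(m-\ell)d$. On the topological disjoint union of these bundles we have a continuous map
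\[
g:\coprod_{\ell=0}^mN^\ell\longrightarrow T_1,\qquad g(\omega,X)=(\omega,X+B(\omega)).
\]

We claim that $g$ is proper. Let $(\omega_j,X_j)$ be a sequence in $N^\ell$ whose image converges, and let $\omega=\lim\omega_j$. Since $X_j$ and $B(\omega_j)$ are orthogonal, both sequences are bounded. It is therefore enough to show that $\omega\in\Omega_\ell$. If not, $\omega$ has fewer than $\ell$ positive eigenvalues, and the least positive eigenvalue $\lambda_j$ of $\omega_j$ tends to zero. Along a subsequence, corresponding unit eigenvectors $u_j$ converge to a unit vector $u\in\ker\omega$. By hypothesis $Au\neq0$, so
\[
\|B(\omega_j)u_j\|=\lambda_j^{-1/2}\|Au_j\|\longrightarrow\infty.
\]
This contradicts boundedness and proves the claim.

\smallskip\emph{Step 3: conclusion.} Over each point of $\Omega$ the map $g$ has the form \eqref{eq:section}. Fiberwise comparison gives
\[
H_c^*(Z)\cong H_c^*(T_1)\cong\bigoplus_\ell H_c^*(N^\ell).
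\]
The bundle $N^\ell$ is complementary, in a trivial bundle, to the sum of $d$ copies of the positive eigenbundle. Its orientation system is therefore $\cO_\ell^{\otimes d}$, and the Thom isomorphism reads $H_c^j(N^\ell)\cong H_c^{j-(m-\ell)d}(\Omega_\ell;\cO_\ell^{\otimes d})$. Put $j=md-1-i$ and apply Alexander duality in $M_d$.
\end{proof}

\subsection{Betti numbers of the chambers}
Proposition \ref{prop:split} already gives \eqref{eq:main} for $d\geq n-1$. To reach $d(G)$ we move the polytope slightly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\geq d(G)$. By Lemma \ref{lem:min}, $W_{G,d}$ is nonempty. Write $\Omega=\Omega(G)$, take $\theta$ and $K$ from Lemma \ref{lem:theta}, and fix $D\geq\binom n2$ with the same parity as $d$.

For $\epsilon>0$ let $\Omega'=\Omega-\epsilon\theta$. On the ellipsoid $\theta[X]=1$ consider the continuous semialgebraic function $\phi(X)=\min_{\omega\in\Omega}\omega[X]$. The sets $R_d(\Omega)$ and $R_d(\Omega')$ retract radially onto $\{\phi>0\}$ and $\{\phi>\epsilon\}$. By semialgebraic triviality we can fix $\epsilon$ so small that they are homotopy equivalent, and that the same holds with $D$ in place of $d$.

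Since $K$ has codimension at most $d$, there is a linear map $A:V\to\R^d$ with kernel $K$. By Lemma \ref{lem:theta} it is injective on the kernel of every element of $\Omega'$. Lemma \ref{lem:hom} and Proposition \ref{prop:split} give
\begin{equation}\label{eq:perturbed}
\widetilde H_i(W_{G,d})\cong\bigoplus_{\ell=0}^mH_c^{\ell d-1-i}\big(\Omega'_\ell;\cO_\ell^{\otimes d}\big).
\end{equation}

It remains to replace $\Omega'$ by $\Omega$. In dimension $D\geq m$, Proposition \ref{prop:split} applies to both polytopes. They have dimension less than $D$, so their strata have cohomology only in degrees $0\leq j<D$. For such $j$ the integer $\ell D-1-j$ determines both $\ell$ and $j$. Since $\cO_\ell^{\otimes D}\cong\cO_\ell^{\otimes d}$, we get
\[
H_c^j\big(\Omega'_\ell;\cO_\ell^{\otimes d}\big)\cong\widetilde H_{\ell D-1-j}(W_{G,D})\cong H_c^j\big(\Omega_\ell;\cO_\ell^{\otimes d}\big).
\]
Together with \eqref{eq:perturbed} and \eqref{eq:range}, this proves \eqref{eq:main}. Over $\Z_2$ the local systems are trivial, and the remaining statements follow by taking dimensions.
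\end{proof}

\section{Homotopy groups of the chambers}

\begin{proposition}\label{prop:conn}
For $d\geq n-2$ the space $W_{G,d}$ is $(d-n+1)$--connected. If $G$ is realizable in $\R^{n-3}$, then it is $(d-n+2)$--connected.
\end{proposition}
\begin{proof}
We use the function $F$ on $R_d$. By Lemma \ref{lem:min} its sublevel sets are compact, and its set of global minima is
\[
R_d^0=\{X\mid X^TX=Q_0\}\cong\St_r(\R^d),\qquad r=\operatorname{rank}Q_0\leq n-2.
\]

Let $X$ be any other critical point, and put $Q=X^TX$ and $S=S(Q)$. Then $XS=0$, and convexity gives
\[
0>\psi(Q_0)-\psi(Q)\geq\tr\big(S(Q_0-Q)\big)=\tr(SQ_0).
\]
So $S$ has a negative eigenvalue, with a unit eigenvector $u$. It also has a positive eigenvalue, because $\tr S=\tr\theta>0$. Hence $S$ has rank at least $2$ and $X$ has rank at most $n-3$. For $w\in\R^d$ orthogonal to the image of $X$,
\[
F(X+twu^T)=\psi\big(Q+t^2\|w\|^2uu^T\big)=F(X)+t^2\|w\|^2\,u^TSu+O(t^4).
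\]
The Hessian at $X$ thus has at least $d-n+3$ negative eigenvalues. By the last statement of Section \ref{sec:tools},
\begin{equation}\label{eq:rel}
\pi_i(R_d,R_d^0)=0\qquad\text{for }0\leq i\leq d-n+2.
\end{equation}
Since $R_d^0$ is $(d-r-1)$--connected, this proves the first assertion, and also the second when $r\leq n-3$.

Suppose now that $r=n-2$ and that there is a point $X_1\in R_{n-3}\subset R_{n-2}$. By \eqref{eq:rel} with $d=n-2$, a path $X_t$ in $R_{n-2}$ joins some $X_0\in R_{n-2}^0$ to $X_1$. Consider the homotopy
\[
\St_{n-2}(\R^d)\times[0,1]\to R_d,\qquad(J,t)\mapsto JX_t.
\]
At $t=0$ it is a homeomorphism onto $R_d^0$. At $t=1$ it factors through $\St_{n-3}(\R^d)$, which is $(d-n+2)$--connected. So for $i\leq d-n+2$ every map $S^i\to R_d^0$ is null-homotopic in $R_d$. By \eqref{eq:rel}, so is every map $S^i\to R_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}, sufficiency]
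The two trivial graphs were described in the introduction. By Proposition \ref{prop:conn}, it suffices to check that every nontrivial graph on $n\geq7$ vertices is realizable in $\R^{n-3}$. If $d(G)=n-3$, this is Lemma \ref{lem:min}. A disjoint union of two cliques is realizable in $\R$. A complete bipartite graph has a part with at least four vertices, and Example \ref{ex:cross} applies with $h=2$.
\end{proof}

\section{Examples}

The examples in this section prove Theorem \ref{thm:sharp} and complete the proof of Theorem \ref{thm:conn}. All homology is taken with $\Z_2$ coefficients.

\subsection{Complete bipartite graphs}
Let $G=K_{n_1,n_2}$ have parts $I_1$ and $I_2$. For $a=1,2$ let $V_a\subset V$ consist of the vectors supported on $I_a$. The space $V'=V_1\oplus V_2$ has dimension $n-2$. Let $\cG'\subset\Sym(V')$ be the set of restrictions to $V'$ of the quadratic forms in $\cG$. It is convex and contains a positive definite element. Put
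\[
R_d'=\{Y\in\Hom(V',\R^d)\mid Y^TY\in\cG'\}.
\]

\begin{lemma}\label{lem:reduce}
Restriction to $V'$ is a surjective homotopy equivalence $R_d\to R_d'$.
\end{lemma}
\begin{proof}
We use as coordinates on $M_d$ the restriction $Y=X|_{V'}$ and the difference $w$ of the centroids of the two parts. The lengths of the nonedges depend only on $Y$. The lengths of the edges have the form $\|Yz_{ij}+w\|$ for fixed vectors $z_{ij}\in V'$. So the restriction map has convex fibers on the open set $R_d$. A partition of unity gives a section over its image, and hence it is a homotopy equivalence onto the image.

The image is clearly contained in $R_d'$. Conversely, if $Y\in R_d'$, there is $(Y_1,w_1)\in R_m$ with $Y_1^TY_1=Y^TY$. Projecting $w_1$ orthogonally onto the image of $Y_1$ lengthens no edge, so we may assume $w_1=Y_1z$ for some $z\in V'$. Then $(Y,Yz)$ has the same distances as $(Y_1,w_1)$, and lies in $R_d$.
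\end{proof}

Write vectors of $V'$ as $z=(z_1,z_2)$ with $z_a\in V_a$, and let $\|\cdot\|_1$ be the $\ell^1$--norm. The next proof is a variant of the averaging arguments used for lower bounds on the dimension of realizations, see \cite{Mae91,MMRR26}.

\begin{lemma}\label{lem:wall}
If $Y\in R_d'$ and $0\neq z\in\ker Y$, then $\|z_1\|_1\neq\|z_2\|_1$.
\end{lemma}
\begin{proof}
Extend $Y$ to $(p_1,\dots,p_n)\in R_d$. For distinct $i,i'\in I_1$ and distinct $j,j'\in I_2$,
\begin{equation}\label{eq:obtuse}
2\langle p_i-p_j,\,p_{i'}-p_{j'}\rangle=\|p_i-p_{j'}\|^2+\|p_{i'}-p_j\|^2-\|p_i-p_{i'}\|^2-\|p_j-p_{j'}\|^2<0.
\end{equation}
Suppose the two norms are equal. After scaling, $z_1=\mu-\mu'$ and $z_2=\nu'-\nu$, where $\mu,\mu'$ and $\nu,\nu'$ are probability vectors on $I_1$ and $I_2$ respectively, all with disjoint supports. Averaging \eqref{eq:obtuse} with the weights $\mu_i\mu'_{i'}\nu_j\nu'_{j'}$ gives
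\[
\Big\langle\sum\mu_ip_i-\sum\nu_jp_j,\ \sum\mu'_ip_i-\sum\nu'_jp_j\Big\rangle<0.
\]
But $Yz=0$ says that these two vectors are equal, a contradiction.
\end{proof}

Define
\[
U_{1,d}=\{Y\in R_d'\mid\|z_1\|_1>\|z_2\|_1\text{ for all nonzero }z\in\ker Y\},
\]
and define $U_{2,d}$ by the opposite inequality. These sets are open, semialgebraic and $O(d)$--invariant. The projectivization of a nonzero kernel is connected, so Lemma \ref{lem:wall} gives
\[
R_d'=U_{1,d}\cup U_{2,d},\qquad U_d:=U_{1,d}\cap U_{2,d}=\{Y\in R_d'\mid Y\text{ is injective}\}.
\]
In particular
\begin{equation}\label{eq:disjoint}
R'_{n-3}=U_{1,n-3}\sqcup U_{2,n-3}.
\end{equation}

\begin{lemma}\label{lem:factor}
Let $d\geq n-2$. Then $U_d$ is homotopy equivalent to $\St_{n-2}(\R^d)$. If $2\leq h\leq n_a/2$, then $U_{a,n-1-h}$ is nonempty, and the inclusion $U_d\to U_{a,d}$ factors up to homotopy through $\St_{n-1-h}(\R^d)$.
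\end{lemma}
\begin{proof}
Polar decomposition identifies $U_d$ with the product of $\St_{n-2}(\R^d)$ and the convex set of positive definite elements of $\cG'$. So for any such element $Q$, the map $J\mapsto JQ^{1/2}$ is a homotopy equivalence $\St_{n-2}(\R^d)\to U_d$.

Apply Example \ref{ex:cross} with $I_a$ as the first part. It gives a map $Y_1\in R'_{n-1-h}$ of rank $n-1-h$. Its kernel lies in $V_a$, because the two parts span orthogonal subspaces and the other part is a simplex. Hence $Y_1\in U_{a,n-1-h}$.

The operators $Q_t=(1-t)Q+tY_1^TY_1$ lie in $\cG'$ and are positive definite for $t<1$. Therefore $J\mapsto JQ_t^{1/2}$ is a homotopy of maps into $U_{a,d}$. At $t=1$ it depends only on the restriction of $J$ to $(\ker Y_1)^\perp$, which has dimension $n-1-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $\rho$ be the rank of the Mayer--Vietoris map
\[
H_*(U_{n-2})\to H_*(U_{1,n-2})\oplus H_*(U_{2,n-2}).
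\]
Its source has dimension $2^{n-2}$. By Lemma \ref{lem:factor} with $h=3$, each of its two components factors through $\St_{n-4}(\R^{n-2})$, which is connected and has total Betti number $2^{n-4}$. The rank is thus $1$ in degree zero, and at most $2(2^{n-4}-1)$ in all positive degrees together. So $\rho\leq2^{n-3}-1$, and
\begin{align*}
b(W_{G,n-2})&=b(U_{1,n-2})+b(U_{2,n-2})+2^{n-2}-2\rho\\
&\geq b(U_{1,n-3})+b(U_{2,n-3})+2\\
&=b(W_{G,n-3})+2.
\end{align*}
The second line uses Smith's inequality for the reflection of the last coordinate on each $U_{a,n-2}$, and the third uses \eqref{eq:disjoint}. By \eqref{eq:mono}, $b(W_{G,d})\leq\beta(G)-2$ for all $d\leq n-3$.

Realizability in $\R^{n-4}$ is Example \ref{ex:cross} with $h=3$. Now let $n_2=6$ and $D=\lceil676\log n\rceil$. By Hoeffding's inequality, two independent uniform vectors in $\{\pm D^{-1/2}\}^D$ have scalar product greater than $1/13$ with probability at most $e^{-D/338}\leq n^{-2}$. So $\R^D$ contains $n_1$ unit vectors with pairwise scalar products at most $1/13$. Multiply them by $\sqrt{13/24}$, and place a regular simplex of side $1$ at the origin of an orthogonal $\R^5$. Nonedges have length at least $1$, and edges have squared length $\frac{13}{24}+\frac5{12}<1$. Hence $G$ is realizable in $\R^{D+5}$.
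\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}, necessity]
Write $G^+$ for $G$ with an isolated vertex added. The space $W_{G,d}$ is a retract of $W_{G^+,d}$, since the new vertex can be placed at $(2+\max_i\|p_i\|)e_1$. We claim that for every $n\geq3$ there is a graph $G_n$ on $n$ vertices with
\begin{equation}\label{eq:nonzero}
\widetilde H_{d-\delta(n)+1}(W_{G_n,d})\neq0\qquad\text{for all }d\geq\delta(n)-1.
\end{equation}

For $n=3,4,5,6$ take $K_{1,2}$, $K_{2,2}$, $K_{2,3}$, $K_{3,3}$. None of these is realizable in $\R^{n-3}$; this is elementary for the first two and is proved in \cite{Mae91} for the last two. Hence every element of $\cG'$ is positive definite. Thus $R_d'=U_d$ is homotopy equivalent to $\St_{n-2}(\R^d)$, which gives \eqref{eq:nonzero}. Since $\delta(7)=\delta(6)$, we can take $G_7=G_6^+$.

For $n\geq8$ take $K_{4,n-4}$ and use Lemma \ref{lem:factor} with $h=2$. If $d=n-3$, both sets in \eqref{eq:disjoint} are nonempty, as required. If $d\geq n-2$, the group $\widetilde H_{d-n+2}(U_d)$ is nonzero. It maps to zero in the homology of both $U_{a,d}$, because $\St_{n-3}(\R^d)$ is $(d-n+2)$--connected. The Mayer--Vietoris sequence gives $\widetilde H_{d-n+3}(R_d')\neq0$, which proves the claim.

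If $\delta(n)\leq d<\delta(n)+k$, then \eqref{eq:nonzero} shows that $W_{G_n,d}$ is not $k$--connected. If $1\leq d<\delta(n)$, choose $n'\leq n$ with $\delta(n')=d+1$. By \eqref{eq:nonzero}, $G_{n'}$ has at least two chambers in $\R^d$, and this remains true after adding $n-n'$ isolated vertices. Both assertions of the theorem follow.
\end{proof}

\subsection{Cycles}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
For $n\geq4$, drawing the edges of a realization of $C_n$ as segments gives an embedded polygon. Indeed, if two consecutive segments $[x,y]$ and $[y,z]$ overlap, or one of them is a point, then $\|x-z\|<1$ and the graph contains a triangle. If the segments $[x,y]$ and $[z,w]$ of two disjoint edges meet, then
\[
\|x-z\|+\|y-w\|<2\quad\text{and}\quad\|x-w\|+\|y-z\|<2.
\]
So one of $xz,yw$ and one of $xw,yz$ are edges, and each of the four possibilities again gives a triangle.

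The knot type of the polygon is therefore locally constant on $W_{C_n,3}$. Write $W_{C_n,3}=W'\sqcup W''$, where $W'$ consists of the unknotted realizations. The set $W'$ is invariant under reflection of the last coordinate. Its fixed set is $W_{C_n,2}$, which contains a regular polygon. Smith's inequality gives $0<b(W_{C_n,2})\leq b(W')$.

Finally, take $n$ points equally spaced by arclength on a smooth trefoil of length $1$. For large $n$ the inscribed polygon is a trefoil, consecutive points are at distance at most $1/n$, and all other distances exceed $3/(2n)$. Rescaling gives a point of $W''$. Hence $b(W_{C_n,2})<b(W_{C_n,3})\leq\beta(C_n)$, by \eqref{eq:mono}.
\end{proof}

\end{document}
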